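\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idq}{\mathfrak{q}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
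\renewcommand{\phi}{\varphi}

\NumberTheoremsIn{subsection}

\title{Analytic boundaries of $p$-adic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Berger showed that the iterated roots of a Lubin-Tate-like power series form an analytic boundary of the $p$-adic open unit disk. We prove that for every finite self-map of the open unit polydisk that fixes $0$ and is defined over a discretely valued field, a bounded analytic function has the same supremum on the iterated roots as on their Zariski closure. We show that this is false over $\Cp$. For contracting maps over $\Cp$ whose Jacobian attains its norm, we determine the backward invariant sets that compute the sup norm. This applies to every $p$-divisible formal group.
\end{abstract}

\subjclass{11S; 13J; 14L; 32P; 37P; 46S}

\keywords{Analytic boundary; $p$-adic dynamical system; $p$-divisible group; $p$-adic Fourier transform; character variety}

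\maketitle

\setcounter{tocdepth}{2}

\tableofcontents

\section*{Introduction}

\subsection*{Analytic boundaries}
Let $D=\MM_{\Cp}$, take $g \geq 1$ and write $X=(X_1,\hdots,X_g)$. The ring $\calE^+ = \OO_{\Cp}\dcroc{X}[1/p]$ consists of the bounded analytic functions on the polydisk $D^g$. If $A \subset D^g$, we set $\|f\|_A = \sup_{z \in A} |f(z)|$.

\begin{enonce*}{Definition}
The set $A$ is \emph{norming} if $\|f\|_A = \|f\|_{D^g}$ for all $f \in \calE^+$. It is an \emph{analytic boundary} if in addition it has only finitely many points in each polydisk of radius $<1$.
\end{enonce*}

For $g=1$, this is the notion studied by Berger in \cite{B25}, following Boussaf \cite{B10}. As Berger observed, the theorem of Fresnel and de Mathan on the surjectivity of the $p$-adic Fourier transform \cite{FdM74,FdM78} says that the $\gamma-1$, with $\gamma \in \mu_{p^\infty}$, form an analytic boundary. He generalized this as follows (theorem A of \cite{B25}). Given a map $P$ that fixes $0$, let $\Lambda(P)$ be the set of its \emph{iterated roots}, the points that some iterate of $P$ sends to $0$.

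\begin{enonce*}{Theorem}
Let $q$ be a power of $p$ and let $P = \sum_{n \geq 1} p_n X^n \in \OO_{\Cp}\dcroc{X}$ be LT-like, meaning that $0<\val_p(p_1) \leq 1$, that $p_q$ is a unit and that $P \equiv p_q X^q \bmod p_1$. The set $\Lambda(P)$ is then an analytic boundary of $D$.
\end{enonce*}

Colovi\'c deduced from this that, in a Lubin-Tate group, the iterated preimages under $[p]$ of a single torsion point already compute the norm, and used it to determine the bounded functions on the character variety \cite{C26}. These results concern one variable, and maps that lift a Frobenius and have no critical point. We remove all three restrictions.

\subsection*{Iterated roots of finite maps}
Let $P=(P_1,\hdots,P_g)$ with $P_i \in \OO_{\Cp}\dcroc{X}$ and $P(0)=0$, and let $\overline{P}$ be obtained by reducing each coefficient modulo $\MM_{\Cp}$.

\begin{enonce*}{Definition}
The map $P$ is \emph{finite}, of degree $d$, if $\Fpbar\dcroc{X}/(\overline{P})$ has finite dimension $d$. It is \emph{contracting} if the eigenvalues of the matrix $P'(0)$ belong to $\MM_{\Cp}$.
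\end{enonce*}

If $g=1$, then $d$ is the Weierstrass degree. The \emph{Zariski closure} $\overline{A}$ of $A \subset D^g$ is the set of common zeroes of the $f \in \calE^+$ that vanish on $A$. A norming set is Zariski dense, and $\Lambda(P)$ need not be: if $P=(X_1^2+pX_1,X_2^2)$, its Zariski closure is $D \times \{0\}$. Over a discretely valued field, there is no other obstruction (theorem \ref{closure} and coro \ref{dense}).

\begin{enonce*}{Theorem A}
If $P$ is a finite map with coefficients in a discretely valued subfield of $\Cp$, then
\[ \|f\|_{\Lambda(P)} = \|f\|_{\overline{\Lambda(P)}} \quad \text{for all $f \in \calE^+$,} \]
and $\Lambda(P)$ is an analytic boundary if and only if it is Zariski dense. This is the case if $P$ is contracting and $\det P'(0) \neq 0$. For $g=1$, it is the case if and only if $P$ has a nonzero root.
\end{enonce*}

\subsection*{Coefficients in $\Cp$}
We say that $f \in \calE^+$ \emph{attains its norm} if $f = \lambda f_0$ with $\lambda \in \Cp^\times$, $f_0 \in \OO_{\Cp}\dcroc{X}$ and $\overline{f}_0 \neq 0$. This holds for every nonzero $f$ defined over a discretely valued field. If $g=1$, it means that $f$ has finitely many zeroes. A point $a$ is a \emph{regular value} of $P$ if the Jacobian $J = \det P'$ has no zero on $P^{-1}(a)$. Our second result (theorem \ref{backward}) describes all the backward invariant norming sets.

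\begin{enonce*}{Theorem B}
Let $P$ be a finite contracting map over $\OO_{\Cp}$ whose Jacobian attains its norm. There is an integer $m$ such that, for every $A \subset D^g$ with $P^{-1}(A) \subset A$, the following are equivalent:
\begin{enumerate}
\item $A$ is norming;
\item $A$ is Zariski dense;
\item $A$ contains a regular value of $P^{\circ m}$.
\end{enumerate}
\end{enonce*}

The derivative of an LT-like series is a unit of $\calE^+$, so that (3) then only says that $A$ is nonempty. Theorem B therefore contains the results of Berger and of Colovi\'c on boundaries recalled above. One would like to drop the discreteness assumption in theorem A and the assumption on the Jacobian in theorem B. Neither can be dropped, even in one variable (theorem \ref{counter}).

\begin{enonce*}{Theorem C}
For $g=1$ and every $p$, there is a finite contracting $P \in X \cdot \OO_{\Cp}\dcroc{X}$ such that $\Lambda(P)$ is Zariski dense and is not an analytic boundary.
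\end{enonce*}

We have no necessary and sufficient condition when $J$ does not attain its norm. For $g=1$, we do prove that $\Lambda(P)$ is an analytic boundary unless $P^{\circ n}$ has only $o(d^n)$ distinct roots (prop \ref{fewroots}).

\subsection*{The $p$-adic Fourier transform}
For $A \subset D^g$, let $\calF_A : c^0(A,\Cp) \to c^0(\NN^g,\Cp)$ send $\lambda$ to $\{ \sum_{z \in A} \lambda_z z^\alpha \}_{\alpha \in \NN^g}$. If $A = \mu_{p^\infty}-1$, this is Fresnel and de Mathan's transform, written in the Mahler basis. Their theorem extends to formal groups of any dimension (theorem \ref{formal}).

\begin{enonce*}{Theorem D}
Let $G$ be a $p$-divisible formal group of dimension $g$ over $\OO_{\Cp}$, and let $A$ be the set of its torsion points, or more generally the set of iterated preimages under $[p]$ of any point. Then $A$ is an analytic boundary, and $\calF_A$ induces an isometry from $c^0(A,\Cp)/\ker \calF_A$ onto $c^0(\NN^g,\Cp)$.
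\end{enonce*}

As a consequence, the finite order characters compute the sup norm on all the character varieties of Kings and Sprang \cite{KS26} (coro \ref{charvar}).

\subsection*{The method}
From \cite{B25}, we keep the trace operator $\psi$ and its divisibility properties. We do not use the auxiliary functions of Fresnel and de Mathan. The classical formula relating the trace to the Jacobian shows that $\psi$ turns a function that is small on $A$, but not on a given polydisk, into a function that is small on $A$, but not on a smaller polydisk. We then use infinite descent. That $\psi$ improves radii is an idea that goes back to Dwork. Theorem B is analogous to the results on exceptional sets for the equidistribution of preimages, see \cite{BD01} and \cite{G14}, but we do not use them.

We begin with theorem B, in \S \ref{backsec}. Theorems A, C and D are the subject of \S \ref{closec}, \S \ref{cexsec} and \S \ref{fousec} respectively.

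\section{Backward invariant subsets of the polydisk}
\label{backsec}

In this section we set up the descent argument, and we deduce theorem B from it.

\subsection{Finite maps and the trace}
\label{trsub}

Let $R = \OO_{\Cp}\dcroc{X}$ and $\val = \val_p$. The letters $s$ and $\sigma$ always denote positive rational numbers. Let $\val(z) = \min_i \val(z_i)$ and let $D^g_s$ be the set of $z$ such that $\val(z) \geq s$. For $f = \sum f_\alpha X^\alpha \in \calE^+$, let $\val_A(f) = \inf_{z \in A} \val(f(z))$ and let
\[ V(f,s) = \inf_\alpha \left( \val(f_\alpha) + s |\alpha| \right) = \min_{z \in D^g_s} \val(f(z)). \]
This is a nondecreasing concave function of $s$, which tends to $V(f,0) = -\log_p \|f\|_{D^g}$ as $s \to 0$. It satisfies $V(fh,s) = V(f,s)+V(h,s)$.

Let $P$ be a finite map of degree $d$, and let $\phi(f) = f \circ P$. Choose monomials $u_1=1,u_2,\hdots,u_d$ that give a basis of $\Fpbar\dcroc{X}/(\overline{P})$. The next two lemmas are classical, but we give the arguments since $R$ is not noetherian.

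\begin{lemm}
\label{free}
Every element of $R$ can be written in a unique way as $\sum_i u_i \phi(f_i)$ with $f_i \in R$.
\end{lemm}

\begin{proof}
Take $N$ such that $(X)^N \subset (\overline{P})$. If $\varpi \in \MM_{\Cp}$ has a small enough valuation, then $\Fpbar \subset \OO_{\Cp}/\varpi$ and $P \equiv \overline{P} \bmod (X)^{N+1}$ in $R/\varpi$. In that ring, $P = U \overline{P}$ for some matrix $U \equiv 1 \bmod (X)$. Since $\overline{P}$ is a regular sequence of $\Fpbar\dcroc{X}$, the $u_i P^\alpha$ with $|\alpha|=n$ then form a basis of $(P)^n/(P)^{n+1}$ over $\OO_{\Cp}/\varpi$. This proves the lemma modulo $\varpi$, which is enough as $R$ is $\varpi$-adically complete and torsion free.
\end{proof}

Define $\psi : R \to R$ by $\phi \circ \psi = \Tr_{R/\phi(R)}$. If $a \in D^g$, then $R/(P-a)$ is free of rank $d$ over $\OO_{\Cp}$, and its $\Cp$-points are the elements of $P^{-1}(a)$. Hence this fiber is finite and nonempty, and there are integers $m_z \geq 1$, with $m_z=1$ if $J(z) \neq 0$, such that
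\begin{equation}
\label{psisum}
\psi(h)(a) = \sum_{P(z)=a} m_z \cdot h(z).
\end{equation}

\begin{lemm}
\label{jacobi}
There is a basis $u'_1,\hdots,u'_d$ of $R$ over $\phi(R)$ such that
\[ J \cdot h = \sum_i u'_i \cdot \phi(\psi(u_i h)) \quad \text{for all $h \in R$.} \]
In particular, if $J \in \lambda R$ with $\lambda \in \OO_{\Cp}$, then $\psi(R) \subset \lambda R$.
\end{lemm}

\begin{proof}
By lemma \ref{free}, $R \otimes_{\phi(R)} R = \OO_{\Cp}\dcroc{X,Y}/(P(X)-P(Y))$. Write $P(X)-P(Y) = M \cdot (X-Y)$ for a matrix $M$, and let $\beta = \sum_i u'_i(X) u_i(Y)$ be the image of $\det M$ in that ring. We have $\beta(X,X)=J$, and $\beta \cdot (X_j-Y_j)=0$ by Cramer's rule. Multiplication by $\beta \cdot h(Y)$ is therefore the rank one operator $f \mapsto f(X,X) h(X) \beta$, whose trace over $\OO_{\Cp}\dcroc{X}$ is $Jh$. This gives the formula.

Since $\phi(R)$ is local, it remains to see that the $u'_i$ give a basis of $\Fpbar\dcroc{X}/(\overline{P})$. For a finite complete intersection over a field, the Bezoutian $\beta$ is a nondegenerate tensor (\S 3 of \cite{SS75}), and this is the required statement.
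\end{proof}

If $P$ has coefficients in a complete discretely valued field $K$, both lemmas hold for $\OO_K\dcroc{X}$, with the same proofs.

\begin{lemm}
\label{discrete}
If $P$ is finite and contracting and $a \in D^g$, then $\cup_{n \geq 0} (P^{\circ n})^{-1}(a)$ has finitely many points in each $D^g_s$.
\end{lemm}

\begin{proof}
The entries of $P'(0)^g$ have valuation at least some $\sigma>0$, so that $\val(P^{\circ g}(z)) \geq \val(z) + \min(\sigma,\val(z))$. Hence $P^{\circ n} \to 0$ uniformly on $D^g_s$. The fibers of $P$ being finite, this settles the case $a \neq 0$. For $a=0$, note in addition that if $t$ is large, then $D^g_t$ is stable under $P$ and contains no nonzero root of $P$, so that $\Lambda(P) \cap D^g_t = \{0\}$.
\end{proof}

\subsection{The descent argument}
\label{descsub}

We state it in a form that also applies in \S \ref{closec}. Let $Z$ be a set that is the union of subsets $Z_s$, which increase as $s$ decreases. For $h : Z \to \Cp$, let $V(h,s) = \inf_{Z_s} \val(h)$ and $V(h,0) = \inf_Z \val(h)$. Let $\calH$ be a ring of functions $Z \to \OO_{\Cp}$, and let $\tau : \calH \to [0,+\infty]$ satisfy $\tau(h^n) \geq n \tau(h)$ for all $n \geq 1$.

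\begin{prop}
\label{descent}
Suppose that there exist $s$, $T \geq 1$ and $\kappa > \eta \geq 0$ such that for all $h \in \calH$:
\begin{enumerate}
\item if $\sigma \leq s$ and $\tau(h) > T(1+V(h,\sigma))$, there is $h' \in \calH$ with $\tau(h') \geq \tau(h)-T$ and $V(h',2\sigma) \leq V(h,\sigma)+\eta$;
\item if $\tau(h) > T(1+V(h,s))$, then $V(h,2s) \geq V(h,s)+\kappa$.
\end{enumerate}
There is then a constant $C$ such that $\tau(h) \leq C \cdot V(h,0)$ for all $h \in \calH$.
\end{prop}

\begin{proof}
Let $C = T+T/(\kappa-\eta)$, and suppose that $\tau(h) > T + C \cdot V(h,2s)$. By (1) with $\sigma=s$ and by (2), there is $h'$ such that $V(h',2s) \leq V(h,2s)-(\kappa-\eta)$ and
\[ \tau(h') \geq \tau(h)-T > C \cdot V(h,2s) \geq T + C \cdot V(h',2s). \]
We can therefore repeat this indefinitely, which is absurd since $V(\cdot,2s) \geq 0$ on $\calH$. Hence $\tau \leq T + C \cdot V(\cdot,2s)$.

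If $\sigma \leq s$ and $\tau \leq C' + C \cdot V(\cdot,2\sigma)$ with $C' \geq 0$, then (1) shows that $\tau \leq (C'+T+C\eta) + C \cdot V(\cdot,\sigma)$. By induction, there are constants $C_k$ such that $\tau \leq C_k + C \cdot V(\cdot,s/2^k)$. Apply this to $h^n$, divide by $n$ and let $n \to +\infty$: we get $\tau(h) \leq C \cdot V(h,s/2^k)$. Now let $k \to +\infty$.
\end{proof}

\subsection{Regular values}
\label{regsub}

Assume for the moment that $P$ is finite and that the entries of $P'(0)$ have valuation at least some $\sigma_0 > 0$. We then have $P(D^g_\sigma) \subset D^g_{2\sigma}$ for $\sigma \leq \sigma_0$.

\begin{prop}
\label{criterion}
Write $J = \lambda J_0$ with $\lambda \in \OO_{\Cp} \setminus \{0\}$ and $J_0 \in R$, and let $A \subset D^g$ satisfy $P^{-1}(A) \subset A$. Suppose that there exist $s \leq \sigma_0$, $T_0$ and $\kappa > V(J_0,s)$ such that every $h \in \calE^+$ with $V(h,s)=0$ and $\val_A(h) \geq T_0$ satisfies $V(h,2s) \geq \kappa$. Then $A$ is norming.
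\end{prop}

\begin{proof}
We apply prop \ref{descent} with $\calH = R$, $\tau = \val_A$, $\eta = V(J_0,s)$ and $T = \max(1,T_0,\val(\lambda))$. Condition (2) follows from the hypothesis by rescaling $h$. For (1), let $h_i = \lambda^{-1} \psi(u_i h)$. By \eqref{psisum}, we have $\val_A(h_i) \geq \val_A(h)-\val(\lambda)$. By lemma \ref{jacobi}, we have $h_i \in R$ and $J_0 h = \sum_i u'_i \phi(h_i)$, so that
\[ \eta + V(h,\sigma) \geq V(J_0 h,\sigma) \geq \min_i V(\phi(h_i),\sigma) \geq \min_i V(h_i,2\sigma). \]
One of the $h_i$ is therefore a suitable $h'$. We conclude that $\val_A \leq C \cdot V(\cdot,0)$ on $R$.

If $f \in \calE^+$ is nonzero, then $\val_A(f)-V(f,0)$ does not change when we rescale $f$. We can arrange that $0 \leq V(f,0) \leq \eps$, so that this difference is at most $C \eps$ for every $\eps>0$.
\end{proof}

\begin{lemm}
\label{steep}
Let $a$ be a regular value of $P^{\circ m}$ and let $A_0 = (P^{\circ m})^{-1}(a)$. There exists $T_0$ such that, for all small enough $s$, every $h \in \calE^+$ with $V(h,s)=0$ and $\val_{A_0}(h) \geq T_0$ satisfies $V(h,2s) \geq (2^m-1/2) s$.
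\end{lemm}

\begin{proof}
The ring $R/(P^{\circ m}-a)$ is a lattice of $\Cp^{A_0}$. Hence there is $T_0 \geq 1$ such that every $f \in R$ with $\val_{A_0}(f) \geq T_0$ belongs to the ideal $(p,P^{\circ m}-a)$. Take $\sigma$ such that $A_0 \subset D^g_\sigma$ and $2^m \sigma \leq \min(1,\sigma_0,\val(a))$. Every $f$ in that ideal satisfies $V(f,\sigma) \geq 2^m \sigma$.

Take an integer $n \geq 2T_0/\sigma$ and $s \leq \sigma/2n$. Write $h=h'+h''$, where $h'$ is the sum of the terms of degree $<n$. We have $V(h'',\sigma) \geq n(\sigma-s) \geq T_0$, and so $\val_{A_0}(h') \geq T_0$. Since $V(h',0) \geq -ns \geq -\sigma/2$, the previous paragraph applies to $f=\mu h'$ with $\val(\mu)=\sigma/2$. This gives $V(h',\sigma) \geq (2^m-1/2)\sigma$, and the same bound holds for $h$ as $T_0 \geq 1$. By concavity, $V(h,2s) \geq V(h,\sigma) \cdot s/(\sigma-s) \geq (2^m-1/2)s$.
\end{proof}

We now drop the assumption on $P'(0)$, and obtain theorem B.

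\begin{theo}
\label{backward}
Let $P$ be finite and contracting, and assume that $J$ attains its norm. There is an $m$ such that if $P^{-1}(A) \subset A$, then $A$ is norming if and only if it is Zariski dense, if and only if it contains a regular value of $P^{\circ m}$.
\end{theo}

\begin{proof}
Composition with $\overline{P}$ is injective on $\Fpbar\dcroc{X}$. By the chain rule, the Jacobian $J_n$ of $P^{\circ n}$ therefore attains its norm for all $n$. Replacing $P$ by $P^{\circ g}$, we can assume that $P'(0) \equiv 0 \bmod \MM_{\Cp}$. Write $J=\lambda J_0$ with $\overline{J}_0 \neq 0$, let $j$ be the order of $\overline{J}_0$, and take $m$ such that $2^m>j$.

A norming set is Zariski dense. The norm of $J_m$ from $R$ to $\phi^m(R)$ is of the form $\phi^m(N)$ with $N \neq 0$, and $N(a) \neq 0$ if and only if $a$ is a regular value of $P^{\circ m}$. A Zariski dense set thus contains such a value. Finally, $V(J_0,s) \leq js < (2^m-1/2)s$, so that if $A$ contains such a value, it is norming by lemma \ref{steep} and prop \ref{criterion}.
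\end{proof}

In one variable, prop \ref{criterion} also gives a result that requires no assumption on $J$.

\begin{prop}
\label{fewroots}
Let $g=1$ and let $P$ be finite of degree $d \geq 2$. If $\Lambda(P)$ is not an analytic boundary, then $P^{\circ n}$ has $o(d^n)$ distinct roots as $n \to +\infty$.
\end{prop}

\begin{proof}
By lemma \ref{discrete}, $A = \Lambda(P)$ is not norming. Given $\eps>0$, choose $\lambda$ such that $J_0 = P'/\lambda \in R$ and $V(J_0,0)<\eps$. Let $W$ be the monic polynomial whose roots are the $N(s)$ points of $A \cap D_{2s}$, so that $V(W,2s)-V(W,s) = s N(s)$. If $V(h,s)=0$ and $\val_A(h)$ is large enough, Lagrange interpolation gives $h = Wf+\rho$ with $V(\rho,0) \geq s N(s)$. We then have $V(Wf,s) \geq 0$, and hence $V(h,2s) \geq s N(s)$. Prop \ref{criterion} now implies that $s N(s) \leq V(J_0,s) < \eps$ for small $s$. Thus $N(s) = o(1/s)$.

There is $\mu>0$ such that $\val(P(z)) = d \val(z)$ whenever $\val(z)<\mu$. The roots of $P^{\circ n}$ therefore have valuation at least $\mu/d^n$, and the claim follows.
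\end{proof}

\section{The Zariski closure of the iterated roots}
\label{closec}

To prove theorem A, we run the descent argument on the normalization of each component of $\overline{\Lambda(P)}$. Let $K \subset \Cp$ be a complete discretely valued field, with uniformizer $\pi$. In this section, we normalize $\val$ by $\val(\pi)=1$. We use two facts about a complete noetherian local ring (see \S 30 and \S 32 of \cite{N62}). The first is Chevalley's lemma: a decreasing sequence of ideals with zero intersection is eventually contained in any given power of the maximal ideal. The second is that if the ring is a domain, its normalization is finite over it, and local.

\subsection{Functions on a normal covering}
\label{covsub}

Let $Y=(Y_1,\hdots,Y_e)$, and let $S$ be a normal domain that contains $\OO_K\dcroc{Y}$ and is finite over it. Let $Z$ be the set of local $\OO_K$-algebra maps $z : S \to \OO_{\Cp}$. We view the elements of $S$ as functions on $Z$. Let $Z_s$ be the set of $z$ such that $\val(Y(z)) \geq s$, and define $V(h,s)$ as in \S \ref{descsub}.

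For an ideal $\idb$ of $S$, let $\calH(\idb)$ be the set of functions on $Z$ of the form $\sum_{n \geq 0} \lambda_n x_n$, with $\lambda_n \in \OO_{\Cp}$, $x_n \in \idb$ and $x_n \to 0$ in $S$. Then $\calH = \calH(S)$ is a ring that contains $\OO_{\Cp}\dcroc{Y}$, and $\calH(\idb) \cdot \calH(\idb') \subset \calH(\idb \idb')$.

\begin{lemm}
\label{fibers}
Let $S'$ be a normal subring of $S$ over which $S$ is finite, of generic degree $r$. The extensions to $S$ of a ring map $y : S' \to \Cp$ can be listed, with repetitions, as $z_1,\hdots,z_r$ in such a way that $y(\Tr_{S/S'} x) = \sum_j z_j(x)$ for all $x \in S$.
\end{lemm}

\begin{proof}
Let $S''$ be the integral closure of $S'$ in a Galois closure of $\Frac S$ over $\Frac S'$. The extensions of $y$ to $S''$ form one Galois orbit (chapter V, \S 2 of \cite{AC}). Compose one of them with the $r$ embeddings of $S$ into $S''$.
\end{proof}

Take $S' = \OO_K\dcroc{Y}$. For $h \in \calH[1/p]$ and $y \in D^e$, let $\Tr(h)(y) = \sum_j h(z_j)$. The trace being continuous on $S$, this function belongs to $\OO_{\Cp}\dcroc{Y}[1/p]$, and $V(\Tr(h),s) \geq V(h,s)$. By clearing denominators in a pair of dual bases, we get elements $x_l, x'_l \in S$ and a nonzero $\Delta \in \OO_K\dcroc{Y}$ such that
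\begin{equation}
\label{dualbasis}
\Delta \cdot h = \sum_l \Tr(x_l h) \cdot x'_l
\end{equation}
for all $h \in S$, and hence for all $h \in \calH[1/p]$.

\begin{lemm}
\label{generic}
If $h \in \calH[1/p]$ is nonzero, then $V(h,\cdot)$ is concave. If $\delta \in \OO_K\dcroc{Y}$ is nonzero, there is $z \in Z_s$ such that $\val(h(z)) = V(h,s)$ and $\val(\delta(z)) = V(\delta,s)$. In particular, $V(\delta h,s) = V(\delta,s)+V(h,s)$, and likewise for $s=0$.
\end{lemm}

\begin{proof}
Let $f_i(y)$ be the $i$-th elementary symmetric function of the $h(z_j)$. Newton's identities show that $f_i \in \OO_{\Cp}\dcroc{Y}[1/p]$. We have $\min_j \val(h(z_j)) = \min_i \val(f_i(y))/i$, so that $V(h,s) = \min_i V(f_i,s)/i$ is concave. Choose $i$ achieving this minimum, then $y \in D^e_s$ at which $\val(\delta f_i)$ is minimal, and take for $z$ one of the $z_j$ at which $\val(h)$ is minimal.
\end{proof}

From now on, $A$ denotes a countable subset of $Z$ that consists of points defined over finite extensions of $K$, is stable under $\operatorname{Gal}(\overline{K}/K)$, and on which no nonzero element of $S$ vanishes identically. The following result replaces lemma \ref{steep}.

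\begin{prop}
\label{steepnormal}
Given $j \geq 0$, there exists $T_0$ such that, for all small enough $s$, every $h \in \calH[1/p]$ with $V(h,s)=0$ and $\val_A(h) \geq T_0$ satisfies $V(h,2s) \geq (j+1)s$.
\end{prop}

\begin{proof}
Take an integer $N \geq j+2+V(\Delta,1)$. By Chevalley's lemma, there is a finite Galois stable $A_0 \subset A$ whose ideal $\ida$ is contained in $(\pi,Y)^N$. We can write $S = M \oplus \ida$ topologically, with $M$ finite free over $\OO_K$. The ring $(S/\ida)[1/p]$ is an \'etale $K$-algebra whose set of $\Cp$-points is $A_0$, so that $\OO_{\Cp} \otimes M$ is a lattice of $\Cp^{A_0}$. Since $\calH = \OO_{\Cp} M + \calH(\ida)$, there is $T_0 \geq N$ such that every $f \in \calH$ with $\val_{A_0}(f) \geq T_0$ lies in $\pi^N \calH + \calH(\ida)$. Such an $f$ satisfies $V(f,1) \geq N$.

Take $\sigma \leq 1$ such that $A_0 \subset Z_\sigma$, an integer $n \geq 2T_0/\sigma$, and $s \leq \sigma/2n$. In \eqref{dualbasis}, we have $V(\Tr(x_l h),s) \geq 0$. Separating the terms of degree $<n$ of these series from the others, we get $\Delta h = h'+h''$ with $\pi h' \in \calH$ and $V(h'',\sigma) \geq T_0$. Hence $\val_{A_0}(\pi h') \geq T_0$ and $V(h',1) \geq N-1$. This implies that $V(\Delta h,1) \geq N-1$, so that $V(h,1) \geq j+1$. We conclude by concavity.
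\end{proof}

\subsection{Endomorphisms of a normal covering}
\label{endsub}

Let $\phi : S \to S$ be an injective finite map of $\OO_K$-algebras such that $\phi(Y_i) \in (\pi,Y)^2$ for all $i$. It induces a map $P : Z \to Z$, and $P(Z_\sigma) \subset Z_{2\sigma}$ for $\sigma \leq 1$. Let $A$ be as above.

\begin{theo}
\label{normal}
If $P^{-1}(A) \subset A$, then $\val_A(f) = V(f,0)$ for all $f \in \calH[1/p]$.
\end{theo}

The special fiber of $S$ may have several components, along which the different of $\phi$ may have different valuations. We therefore treat one component at a time.

\begin{proof}
If $e=0$, then $A=Z$, so we assume that $e \geq 1$. We are free to replace $\phi$ by an iterate. Define $\psi : S \to S$ by $\phi \circ \psi = \Tr_{S/\phi(S)}$. This map is continuous. By lemma \ref{fibers}, it extends to $\calH$, and $\psi(h)(z)$ is a sum of values of $h$ on $P^{-1}(z)$. In particular, $\val_A(\psi(h)) \geq \val_A(h)$.

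\emph{Step 1: the differents.} Let $\idq_1,\hdots,\idq_t$ be the primes of $S$ that are minimal over $\pi$. Let $S_i = S_{\idq_i}$, and let $v_i$ be its valuation, with $v_i(\pi)=1$. Each $\idq_i$ is of the form $\phi^{-1}(\idq)$, and every such prime $\idq$ is again minimal over $\pi$. Hence $\phi^{-1}$ permutes the $\idq_i$, and we can assume that it fixes them. The ring $S_i$ is then finite free over $\phi(S_i)$, with a basis contained in $S$, and $v_i \circ \phi = v_i$. Let $c_i \geq 0$ be the valuation of the different of $S_i/\phi(S_i)$. Replacing $\phi$ by $\phi^n$ multiplies $c_i$ by $n$, so we can assume that the $c_i$ are integers. If $x \in S$ is nonzero, then $x/\phi(x)$ is a unit of $S_i$ and $\psi(x) = x \cdot \psi(x/\phi(x))$, so that
\begin{equation}
\label{different}
v_i(\psi(x)) \geq v_i(x)+c_i.
\end{equation}
Choose a basis $\{u_{il}\}_l \subset S$ of $S_i$ over $\phi(S_i)$. The dual basis lies in $\pi^{-c_i} S_i$. Hence there are $b_i \in S \setminus \idq_i$ and $u'_{il} \in S$ such that
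\begin{equation}
\label{jacnormal}
b_i \cdot h = \sum_l u'_{il} \cdot \left( \pi^{-c_i} \psi(u_{il} h) \right) \circ P
\end{equation}
for $h \in S$, and therefore for $h \in \calH$. Multiplying by a suitable element of $S \setminus \idq_i$, we can assume that $v_k(b_i) \geq 1$ for $k \neq i$. The element $b = b_1+\cdots+b_t$ then lies in none of the $\idq_i$, so that it divides some $\delta \in \OO_K\dcroc{Y}$ with $\overline{\delta} \neq 0$. Let $j$ be the order of $\overline{\delta}$, so that $V(\delta,\sigma) \leq j\sigma$. Fix $T_0$ and $s \leq 1$ as in prop \ref{steepnormal}, with $js \leq 1/2$.

\emph{Step 2: descent along $\idq_i$.} Fix $i$. Let $\idb_n$ be the ideal of the $x \in S$ such that $v_k(x) \geq n$ for all $k \neq i$. For $h \in \calH$, let $\tau_i(h)$ be the supremum of the integers $n \geq 0$ such that $h \in \calH(\idb_n)$ and $\val_A(h) \geq n$. We claim that prop \ref{descent} applies to $\tau_i$, with $\eta=js$, $\kappa=(j+1)s$ and $T=\max(2,c_i,T_0)$. Condition (2) follows from prop \ref{steepnormal}.

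Take $h$ and $\sigma$ as in condition (1), and let $h_l = \pi^{-c_i}\psi(u_{il}h)$. By \eqref{different} and the normality of $S$, we have $\pi^{-c_i} \psi(\idb_n) \subset \idb_{n-c_i}$ for $n \geq c_i$. Division by $\pi^{c_i}$ preserves null sequences by the Artin-Rees lemma. Hence $h_l \in \calH$ and $\tau_i(h_l) \geq \tau_i(h)-c_i$.

Let $z \in Z_\sigma$ be the point that lemma \ref{generic} provides for $h$ and $\delta$. There is an integer $n>2V(h,\sigma)$ such that $h \in \calH(\idb_n)$. Since $(b-b_i)^n \idb_n \subset \pi^n S$, we have
\[ n \cdot \val((b-b_i)(z)) + \val(h(z)) \geq n, \]
and so $\val((b-b_i)(z)) > 1/2$. On the other hand, $\val(b(z)) \leq \val(\delta(z)) \leq js \leq 1/2$. Therefore $\val(b_i(z)) \leq js$. Evaluating \eqref{jacnormal} at $z$, we find an $l$ such that
\[ V(h_l,2\sigma) \leq \val(h_l(P(z))) \leq V(h,\sigma)+js. \]
This proves the claim. There is hence a constant $C$ such that $\tau_i \leq C \cdot V(\cdot,0)$ for all $i$.

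\emph{Step 3: conclusion.} Let $f \in \calH[1/p]$ be nonzero, with $V(f,0) \geq 0$. By \eqref{dualbasis}, we have $\Delta f^n \in \calH$ for all $n$, so that $\Delta (b_i f)^n \in \calH(\idb_n)$. Step 2 gives
\[ \lfloor n \cdot \min(1,\val_A(f)) \rfloor \leq C \cdot \left( V(\Delta,0) + n \cdot V(b_i f,0) \right). \]
We let $n \to +\infty$ and use $\min_i V(b_i f,0) \leq V(bf,0) \leq V(\delta f,0) = V(f,0)$, to get $\min(1,\val_A(f)) \leq C \cdot V(f,0)$. Rescaling $f$ so that $V(f,0)$ tends to $0$ finishes the proof.
\end{proof}

\subsection{Application to the iterated roots}
\label{rootsub}

Let $P$ be a finite map with coefficients in $\OO_K$. Let $R_K = \OO_K\dcroc{X}$, and let $I$ be the ideal of the elements of $R_K$ that vanish on $\Lambda(P)$. We write $Z(\ida) \subset D^g$ for the zero set of an ideal $\ida$, so that $\Lambda(P) \subset \overline{\Lambda(P)} \subset Z(I)$.

Since $P(\Lambda(P)) = \Lambda(P)$, the map $\phi$ is injective and finite on $R_K/I$. Each minimal prime of this ring is therefore the inverse image of a minimal prime, so that $\phi^{-1}$ permutes them. Replacing $P$ by an iterate does not change $\Lambda(P)$, and we assume that $\phi^{-1}(\idp)=\idp$ for every prime $\idp$ that is minimal over $I$.

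\begin{theo}
\label{closure}
We have $\|f\|_{\Lambda(P)} = \|f\|_{\overline{\Lambda(P)}} = \|f\|_{Z(I)}$ for all $f \in \calE^+$. The set $\Lambda(P)$ is an analytic boundary if and only if it is Zariski dense, if and only if $I=0$.
\end{theo}

\begin{proof}
Let $\idp$ be minimal over $I$. We have $\pi \notin \idp$ as $R_K/I$ is torsion free. Choose $Y_1,\hdots,Y_e \in (X)$ such that $(\pi,Y)$ is a system of parameters of $R_K/\idp$. The map $\OO_K\dcroc{Y} \to R_K/\idp$ is then injective and finite. Let $S$ be the normalization of $R_K/\idp$. The map $\phi$ extends to $S$, where it is still injective and finite.

The ideals $(P^{\circ n})$ of $R_K/I$ decrease, and their intersection is zero since its elements vanish on $\Lambda(P)$. By Chevalley's lemma, they tend to $0$. After replacing $P$ by an iterate, we therefore have $\phi(Y_i) \in (\pi,Y)^2$ in $S$.

The map $Z \to Z(\idp)$ is surjective with finite fibers. Let $A \subset Z$ be the inverse image of $\Lambda(P)$. It is countable, Galois stable and backward invariant, and its points are defined over finite extensions of $K$ because $R_K/(P^{\circ n})$ is finite over $\OO_K$. The ideal of $\Lambda(P) \cap Z(\idp)$ is $\idp$, since $\idp$ is minimal over $I$, and a nonzero ideal of $S$ contains a nonzero element of $R_K/\idp$. Hence no nonzero element of $S$ vanishes on $A$. The pullback of $f$ belongs to $\calH[1/p]$, and theorem \ref{normal} gives $\|f\|_{Z(\idp)} \leq \|f\|_{\Lambda(P)}$. As $Z(I)$ is the union of the $Z(\idp)$, the first claim follows.

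If $I=0$, then $\Lambda(P)$ is thus norming. We have also seen that $P^{\circ n} \to 0$ in that case, so that $P$ is contracting and $\Lambda(P)$ is an analytic boundary by lemma \ref{discrete}. The other implications are clear.
\end{proof}

The next result completes the proof of theorem A.

\begin{coro}
\label{dense}
If $P$ is contracting and $J(0) \neq 0$, then $\Lambda(P)$ is an analytic boundary. If $g=1$, then $\Lambda(P)$ is an analytic boundary if and only if $P$ has a nonzero root in $D$.
\end{coro}

\begin{proof}
If $g=1$, then $\Lambda(P)$ is infinite if $P$ has a nonzero root, in which case $I=0$ by Weierstrass preparation. Otherwise $\Lambda(P)=\{0\}$.

For the first claim, let $\idp \subset (X)$ be minimal over $I$, and let $\ida_n = \phi^n(\idp) R_K$. Take $f \in I$. Since $\Lambda(P)$ is backward invariant, the traces from $R_K$ to $\phi^n(R_K)$ of the multiples of $f$, and the nonleading coefficients of its characteristic polynomial, belong to $\phi^n(I)$. Hence a power of $f$ lies in $\ida_n$, and so does $J_n f$ by lemma \ref{jacobi}, where $J_n$ is the Jacobian of $P^{\circ n}$.

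Let $\idq$ be an associated prime of $R_K/\ida_n$. This ring is free over $R_K/\idp$ via $\phi^n$, so that $\phi^{-n}(\idq) = \idp$. By the above, $\idq$ contains $I$, and hence a prime $\idp'$ that is minimal over $I$. We have $\idp' = \phi^{-n}(\idp') \subset \idp$, so that $\idp'=\idp$. The primes $\idp \subset \idq$ have the same inverse image under the finite map $\phi^n$, and are thus equal. Since $J_n(0) \neq 0$, we have $J_n \notin \idp$, and $J_n$ is not a zero divisor modulo $\ida_n$. Therefore $f \in \ida_n \subset (P^{\circ n})$ for all $n$. As $P$ is contracting, $f=0$.
\end{proof}

\section{A Zariski dense set of iterated roots that is not a boundary}
\label{cexsec}

This section is devoted to theorem C. We take $g=1$ and $\val=\val_p$. The valuation of a polynomial is the minimum of those of its coefficients. The nonzero zeroes $z$ of a nonzero bounded function satisfy $\sum \val(z) < +\infty$. We construct $P$ so that this sum diverges on $\Lambda(P) \setminus \{0\}$, but converges on a subset that is well distributed in $\Lambda(P)$.

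\subsection{Prescribing the fibers}
\label{fibsub}

Fix a power $q \geq 200$ of $p$. Let $d=pq$ and $s_k = d^{-k-2}$, and take $a \in D$ with $\val(a)=s_0$. We say that $B = \sum_{i=1}^{d-1} b_i(Y) X^i$, with $b_i \in \OO_{\Cp}\dcroc{Y}$, is \emph{admissible} if
\[ B(X,0) = B^0(X) := X^{d-q}(X-a)^q-X^d. \]
Note that $\val(B^0) = q s_0$. By the implicit function theorem, an admissible $B$ determines a series $P \in X \cdot \OO_{\Cp}\dcroc{X}$ such that
\begin{equation}
\label{implicit}
X^d+B(X,Y)-Y \in (P(X)-Y) \cdot \OO_{\Cp}\dcroc{X,Y}^\times.
\end{equation}
This series is contracting and finite of degree $d$, and $P^{-1}(w)$ is the set of roots of the polynomial $X^d+B(X,w)-w$. Let $A_0=\{a\}$ and $A_{k+1} = P^{-1}(A_k)$, so that $\Lambda(P) = \{0\} \cup A_0 \cup A_1 \cup \cdots$. The set $A_{k+1}$ only depends on the $B(X,w)$ for $w \in A_k$.

For each $w$ of valuation $s_k$, choose $z$ with $(-z)^d=-w$, and let $\rho_w(X) = (X-z)^d-X^d+w$. This polynomial has degree $<d$ and is divisible by $pX$.

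\begin{defi}
\label{types}
The point $w$ is \emph{ramified} if $B(X,w) = \rho_w(X)$. It is \emph{split}, of exponent $\beta(w)$, if $\val(b_1(w)) = \val(B(X,w)) = \beta(w)$ and $s_k \leq \beta(w) \leq 1/2$.

A finite set is \emph{of level $k$} if its points have valuation $s_k$ and if $\val(z-z') \leq 1/8$ for any two distinct points of it. For a finite set $E$, let $L(z,E) = \sum_{z' \in E \setminus \{z\}} \val(z-z')$.
\end{defi}

\begin{lemm}
\label{nextlevel}
Suppose that $A_k$ is of level $k$, that the points of $E \subset A_k$ are ramified, and that the others are split. Then $A_{k+1}$ is of level $k+1$ and has $d \card A_k - (d-1) \card E$ points. If $z \in A_{k+1}$ and $w=P(z)$, then $L(z,A_{k+1}) \leq L(w,A_k)$ if $w \in E$, and otherwise
\[ L(z,A_{k+1}) = L(w,A_k) - (1-1/d) L(w,E) + \beta(w). \]
\end{lemm}

\begin{proof}
Let $F(X) = X^d+B(X,w)-w$. Its Newton polygon shows that its roots have valuation $s_{k+1}$. If $w$ is ramified, there is only one root. If $w$ is split and $F(z)=0$, the nonleading coefficients of $F(z+X)$ have valuation at least $\beta(w)$, with equality for that of $X$. Hence there are $d$ roots, and their differences have valuation $\beta(w)/(d-1)$.

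If $w' \neq w$, then \eqref{implicit} shows that $\sum_{P(z')=w'} m_{z'} \val(z-z') = \val(w-w')$, where $m_{z'}$ is $d$ if $w' \in E$ and $1$ otherwise. All the claims follow.
\end{proof}

\begin{lemm}
\label{sample}
Let $A$ be of level $k$ and let $M \geq 1$ be an integer. There is a subset $E \subset A$ with $\lfloor \card A / M \rfloor$ points such that $L(z,E) \leq L(z,A)/M + 1/8$ for $z \in A$, and $L(z,E) \geq L(z,A)/M-1/8$ for $z \in A \setminus E$.
\end{lemm}

\begin{proof}
Order $A$ in such a way that its intersection with every disk is an interval, and let $E$ consist of the points whose rank is a multiple of $M$. Let $n_E(t)$ be the number of $z' \in E \setminus \{z\}$ with $\val(z-z') \geq t$, so that $L(z,E) = \int_0^{1/8} n_E(t) dt$, and likewise for $A$. We have $n_E(t) \leq n_A(t)/M+1$, and $n_E(t) \geq n_A(t)/M-1$ if $z \notin E$.
\end{proof}

\subsection{The inductive construction}
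\label{indsub}

For $k \geq 1$, a \emph{state of rank $k$} consists of an admissible polynomial $B_k$ and of rational numbers $c_k$ and $M_k$ that satisfy the conditions below. Here $b_1$ and the $A_i$ are attached to $B_k$, and $x_k = s_k \card A_k$.
\begin{enumerate}
\item[(S1)] We have $\val(B_k) \geq c_k$. If $0<\val(w) \leq s_k$, then $\val(b_1(w)) = \val(B_k(X,w)) \leq 2c_k$.
\item[(S2)] For $1 \leq i \leq k$, the set $A_i$ is of level $i$ and $\card A_i \geq 2 \card A_{i-1}$. We have $2 \leq M_k \leq \card A_k$, and $8 L(z,A_k) \leq M_k$ for $z \in A_k$.
\item[(S3)] We have $80 M_k x_k \leq c_k \leq 1/2d$.
\end{enumerate}
Note that these imply $c_k \geq 160 x_k \geq 160 s_k$.

We get a state of rank $1$ by taking $c_1=160 s_0$, $M_1=2$ and $B_1 = B^0(X) + \varpi XY$ with $\val(\varpi)=c_1$. Indeed, $c_1+s_0<qs_0$ gives (S1). The point $a$ is then split of exponent $c_1+s_0$, so that $x_1=s_0$, and (S2) follows from lemma \ref{nextlevel}.

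We have two ways of going from rank $k$ to rank $k+1$. An \emph{idle step} consists in setting $B_{k+1}=B_k$, $c_{k+1}=c_k$ and $M_{k+1}=M_k+16c_k$. Every $w \in A_k$ is then split, with $c_k \leq \beta(w) \leq 2c_k$. By lemma \ref{nextlevel}, we have $x_{k+1}=x_k$, conditions (S1) and (S2) still hold, and
\begin{equation}
\label{idle}
L(z,A_{k+1}) \geq L(P(z),A_k)+c_k \quad \text{for $z \in A_{k+1}$.}
\end{equation}
We can take idle steps as long as (S3) remains true. A \emph{ramifying step} is given by the following result, in which $W_k(Y)$ is the monic polynomial whose roots are the points of $\{0\} \cup A_0 \cup \cdots \cup A_{k-1}$.

\begin{prop}
\label{ramify}
Given a state of rank $k$, there is a state of rank $k+1$ such that $B_{k+1} \equiv B_k \bmod W_k$ and
\[ c_{k+1} = c_k-5x_k, \qquad M_{k+1} = M_k+8/d, \qquad M_{k+1} x_{k+1} \leq M_k x_k - x_k/8. \]
\end{prop}

\begin{proof}
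Let $n = \card A_k$, and let $E \subset A_k$ be given by lemma \ref{sample} with $M=\lceil M_k \rceil$. By (S2), we have $n/3M_k \leq \card E \leq n/2$ and $\deg W_k \leq n$, and $L(w,E) \leq 1/4$ for $w \in A_k$. Let
\[ U(Y) = \prod_{w \in E} (Y-w) \quad \text{and} \quad \rho(X,Y) = \sum_{w \in E} \rho_w(X) \frac{U(Y)}{(Y-w)U'(w)}. \]
Since $\val(U'(w)) = L(w,E)$ for $w \in E$, we have $\val(\rho) \geq 3/4$.

Take $\mu$ of valuation $s_k$. The monic polynomial $\mu^{-\deg W_k} W_k(\mu Y)$ reduces to a power of $Y$, and $\mu^{-\deg U} U(\mu Y)$ is integral with a unit constant term. The latter therefore has an integral inverse of degree $<\deg W_k$ modulo the former. This gives a polynomial $U_1(Y)$ with $UU_1 \equiv 1 \bmod W_k$ and $\val(U_1) \geq -s_k \deg(UW_k) \geq -2x_k$. Take $\varpi$ of valuation $c_{k+1} = c_k-5x_k \geq c_k/2$, and set
\[ B_{k+1} = \rho + U \cdot \left( U_1 \cdot (B_k-\rho) + \varpi W_k X \right). \]
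We have $\val(B_{k+1}) \geq c_{k+1}$ and $B_{k+1} \equiv B_k \bmod W_k$. Hence $B_{k+1}$ is admissible and $A_0,\hdots,A_k$ are unchanged. The points of $E$ are now ramified.

If $0<\val(w) \leq s_k$, then $\val(\varpi W_k(w)) \leq c_k-4x_k$, whereas $\val(U_1 \cdot (B_k-\rho)) \geq c_k-2x_k$. If in addition $\val(U(w)) \leq 1/4$, the term $\varpi U(w) W_k(w) X$ is thus strictly larger than all the others in $B_{k+1}(X,w)$, and
\[ \val(b_1(w)) = \val(B_{k+1}(X,w)) \leq \val(U(w)) + c_k-4x_k. \]
If $\val(w) \leq s_{k+1}$, then $\val(U(w)) \leq x_k$, and we get (S1). If $w \in A_k \setminus E$, we get that $w$ is split, with $\beta(w) \leq L(w,E)+c_k$. By lemma \ref{nextlevel}, we have $\card A_{k+1} \geq dn/2$ and
\[ L(z,A_{k+1}) \leq L(P(z),A_k) + 1/4d + c_k \leq L(P(z),A_k)+1/d, \]
which gives (S2). The same lemma shows that $x_{k+1} \leq (1-1/4M_k) x_k$, so that
\[ M_{k+1} x_{k+1} \leq M_k x_k - x_k/4 + 8x_k/d \leq M_k x_k - x_k/8. \]
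The left side of (S3) therefore decreases by at least $10x_k$, and (S3) still holds.
\end{proof}

\begin{theo}
\label{counter}
There is an admissible $B$ for which $\Lambda(P)$ is Zariski dense and not norming.
\end{theo}

\begin{proof}
Suppose that, from a given state, we only take ramifying steps. The quantity $c_k-40M_kx_k$ is positive and nondecreasing, so that $c_k$ is bounded away from $0$. The sequence $M_k x_k$ decreases, $\sum x_k$ converges and $M_k = O(k)$, so that $M_k x_k \to 0$.

We can therefore start from the above state of rank $1$ and do the following for $r=1,2,\hdots$. We first take ramifying steps until the current values $c$, $M$ and $x$ satisfy
\[ 160 M x \leq c \quad \text{and} \quad (3x/c)(1+\log(1/x)) \leq 2^{-r}. \]
Let $k_r$ be the rank that we have reached. We then take $n_r = \lfloor 1/(2560x) \rfloor$ idle steps. Each one adds $16cx$ to $Mx$, so that (S3) is preserved. Since $x \leq d^{-2}$, we have $n_r x \geq 1/5120$, and hence $\sum_{k \geq 1} x_k = +\infty$.

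This divergence implies that $V(W_k,s) \to +\infty$ for all $s>0$. As $B_{k+1}-B_k$ is an integral multiple of $W_k$, the $B_k$ converge to an admissible $B$, with $B(X,w) = B_{k+1}(X,w)$ for $w \in A_k$. The sets attached to $B$ are therefore the $A_k$ that we have constructed. The sum of the valuations of their points is $\sum x_k = +\infty$, so that $\Lambda(P)$ is Zariski dense.

We now choose subsets $E_k \subset A_k$ for $k \geq 1$. If the step taken at rank $k$ is ramifying, let $E_k=A_k$. The sum of $s_k \card E_k = x_k$ over these $k$ is at most $c_1/5$. Otherwise, $k=k_r+i$ with $0 \leq i < n_r$, and \eqref{idle} gives $L(z,A_k) \geq ic$ for $z \in A_k$. Let $E_k$ be given by lemma \ref{sample} for the integer $\max(1,\lfloor ic \rfloor)$, which is at least $(i+1)c/3$. For a fixed $r$, the sum of $s_k \card E_k$ over these $k$ is at most $(3x/c) \sum_{i<n_r} 1/(i+1) \leq 2^{-r}$. Hence $\sum_k s_k \card E_k < +\infty$, and in all cases $L(z,E_k) \geq 7/8$ for $z \in A_k \setminus E_k$.

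By a theorem of Fresnel and de Mathan (theorem 1 of \cite{FdM74}, recalled as prop 1.1.1 of \cite{B25}), the convergence of this sum implies that there is a nonzero $f \in \calE^+$ that vanishes on every $E_k$. For each $k$, we can write $f = f_k \cdot \prod_{w \in E_k}(X-w)$ with $\|f_k\|_D = \|f\|_D$, so that $\|f\|_{A_k} \leq p^{-7/8} \|f\|_D$. The function $h=X(X-a)f$ then satisfies $\|h\|_{\Lambda(P)} \leq p^{-7/8} \|h\|_D$.
\end{proof}

\section{Applications to $p$-divisible groups}
\label{fousec}

We finish by proving theorem D and its consequence for character varieties.

\subsection{The Fourier transform}
\label{fousub}

The duality between boundaries and Fourier transforms is the starting point of \cite{B25}. Here is the direction that we need.

\begin{prop}
\label{duality}
If $A \subset D^g$ is norming, then $\calF_A$ induces an isometry from $c^0(A,\Cp)/\ker \calF_A$ onto $c^0(\NN^g,\Cp)$.
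\end{prop}

\begin{proof}
For $x \in c^0(\NN^g,\Cp)$, let $N(x) = \inf_\lambda \max(\|\lambda\|, 2\|x-\calF_A(\lambda)\|)$. As $\|\calF_A\| \leq 1$, this is a norm with $\|x\| \leq N(x) \leq 2\|x\|$. The dual of $c^0(\NN^g,\Cp)$ is $\calE^+$, and $f(z)$ is the value of $f$ on the vector $\{z^\alpha\}_\alpha$, which satisfies $N \leq 1$ if $z \in A$. The norm of $f$ with respect to $N$ is therefore at least $\|f\|_A = \|f\|_{D^g}$. In a Banach space of countable type, the norm of $x$ is the supremum of $|f(x)|/\|f\|$ over the nonzero continuous linear forms (theorem 3.16 of \cite{vR78}). Hence $N(x)=\|x\|$.

Given $0<\eps \leq 1/2$, we can thus find $\lambda$ with $\|\lambda\| \leq (1+\eps)\|x\|$ and $\|x-\calF_A(\lambda)\| \leq \frac{3}{4} \|x\|$. By successive approximations, $x$ has a preimage of norm at most $(1+\eps)\|x\|$.
\end{proof}

A $p$-divisible formal group is a commutative formal group for which the map $[p]$ is finite.

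\begin{theo}
\label{formal}
Let $G$ be a $p$-divisible formal group of dimension $g$ over $\OO_{\Cp}$. For every $a \in D^g$, the set $A = \cup_{n \geq 0} [p^n]^{-1}(a)$ is an analytic boundary, and the conclusion of prop \ref{duality} holds for it.
\end{theo}

\begin{proof}
The map $[p]$ is contracting. It multiplies the invariant differential forms of degree $g$ by $p^g$, so that its Jacobian belongs to $p^g R^\times$. Every point is hence a regular value of all its iterates. Now apply theorem \ref{backward} and lemma \ref{discrete}.
\end{proof}

\subsection{Character varieties}
\label{charsub}

Let $T$ be a finite free $\Zp$-module and let $W$ be a subspace of $\Hom_{\Zp}(T,\Cp)$. Kings and Sprang \cite{KS26} define a rigid analytic group $\widehat{T}_W$, whose points are the characters of $T$ whose differential at $0$ lies in $W$; see also \cite{GHH25}. The variety of Schneider and Teitelbaum is a one-dimensional example, for which the following result is theorem D of \cite{B25}.

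\begin{coro}
\label{charvar}
If $f$ is a bounded analytic function on $\widehat{T}_W$, defined over $\Cp$, then the supremum of $|f|$ on $\widehat{T}_W$ is equal to its supremum on the characters of finite order.
\end{coro}

\begin{proof}
By theorem 7.1 of \cite{KS26} and the classification of Scholze and Weinstein \cite{SW13}, the group $\widehat{T}_W$ is the generic fiber of a $p$-divisible group over $\OO_{\Cp}$. Its identity component is thus a point or the polydisk of a $p$-divisible formal group, and the quotient by that component is a $p$-power torsion group. As $[p]$ is surjective on the identity component, every component is its translate by a torsion point. We apply theorem \ref{formal}, with $a=0$, to the corresponding translates of $f$.
\end{proof}

\providecommand{\og}{``}
\providecommand{\fg}{''}

\end{document}
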